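\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\renewcommand{\a}{\alpha}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\1}{{\mathbf 1}}
\newcommand{\var}{{\rm var}}
\newcommand{\cov}{{\rm cov}}
\newcommand{\std}{\stackrel{d}{\rightarrow}}
\newcommand{\stp}{\stackrel{\P}{\rightarrow}}
\allowdisplaybreaks

\begin{document}
\title[A sharp Gaussian CLT under strong mixing and infinite variance]{A sharp Gaussian central limit theorem for strongly mixing time series with infinite variance}
\author{Claude}
\date{Autonomous unpublished manuscript}

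\begin{abstract}
We study strictly stationary sequences whose marginal law has infinite variance and is attracted to the normal law. We determine exactly which pairs of a marginal law and a strong mixing rate force the partial sums to be asymptotically Gaussian, and prove the functional central limit theorem for these pairs with an explicit variance. For regularly varying time series with index $2$ whose spectral tail process tends to zero, the exact condition is weaker. For Pareto-type tails it says that every geometric rate suffices and that no slower rate does. These results extend the theorem of Matsui and Mikosch for $m$-dependent sequences to the optimal mixing rates. We also prove a limit theorem without mixing. It covers affine stochastic recurrence equations that contract in the mean, as soon as their stationary law has infinite variance and is attracted to the normal law.
\end{abstract}
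\maketitle
\noindent{\small{\em MSC2020 subject classifications:} Primary 60F05; Secondary 60F17, 60G10, 60G70}

\section{Introduction}
\subsection{The central limit theorem for iid and for mixing sequences}
Let $(X_t)_{t\in\mathbb Z}$ be a real-valued strictly stationary sequence, let $X$ have the law of $X_0$, and put
\[
S_n=X_1+\cdots+X_n\,,\qquad V_n^2=X_1^2+\cdots+X_n^2\,.
\]
Our standing assumption is
\begin{equation}\label{eq:dan}
\E[X]=0\,,\quad \var(X)=\infty\,,\quad K(x):=\E[X^2\1(|X|\le x)]\ \text{ is slowly varying},
\end{equation}
and $(a_n)$ is a sequence with $a_n\to\infty$ and $a_n^2\sim nK(a_n)$. Slow variation of $K$ is equivalent to L\'evy's condition
\begin{equation}\label{eq:levy}
x^2\,\P(|X|>x)=o(K(x))\,,\qquad x\to\infty\,.
\end{equation}
It holds, for instance, if $\P(|X|>x)$ is regularly varying with exponent $-2$. What is known about Gaussian limits of $S_n$ depends on the type of dependence.\\[1mm]
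{\bf 1.} {\em Independence.} Condition \eqref{eq:levy} characterizes the domain of attraction of the normal law, and $S_n/a_n\std N(0,1)$; see \cite{feller}, Section XVII.5.\\[1mm]
{\bf 2.} {\em $\rho$-mixing and $\varphi$-mixing.} \cite{bradley88} proved asymptotic normality under \eqref{eq:dan} when the maximal correlation coefficients satisfy $\rho(1)<1$ and $\sum_i\rho(2^i)<\infty$. The functional version is due to \cite{shao}. \cite{peligrad90} treated $\varphi$-mixing sequences with regularly varying tails. For recent progress on $\rho$-mixing with finite variance, see \cite{matsui26}.\\[1mm]
{\bf 3.} {\em Strong mixing.} For this weaker notion, the conditions of \cite{dmr} and \cite{mp} combine the mixing rate with the quantile function of $|X|$; see also the counterexamples in \cite{bradley97}. Both conditions force $\var(X)<\infty$. The criterion of \cite{js90} allows infinite variance, but it is expressed through the laws of the sums $S_n$ themselves.

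\subsection{Goals of the paper}
Our starting point is \cite{mm}. They consider sequences that are {\em regularly varying with index $2$} in the sense of \cite{bs}. This means that, given $|X_0|>x$, the finite-dimensional laws of $(X_t/x)$ converge to those of $(Y\Theta_t)$ as $x\to\infty$. Here $\P(Y>y)=y^{-2}$ for $y>1$, and $Y$ is independent of the {\em spectral tail process} $(\Theta_t)$. Using blocks and precise large deviations, they show that $S_n/a_n\std N(0,\sigma^2)$ for every $m$-dependent sequence of this kind, with $\sigma^2$ given by $(\Theta_t)$. Beyond $m$-dependence they treat particular models: linear processes, stochastic volatility models, and two classes of geometrically mixing affine stochastic recurrence equations. Other results for particular models are those of \cite{ps} on linear processes and of \cite{js21} on GARCH$(1,1)$. \cite{gl}, \cite{bdg} and \cite{mirek} deal with recursions of Kesten--Goldie type by spectral methods.

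We ask what follows from the marginal law and the strong mixing rate $(\a_h)$, with no model at all. Let $Q$ be the tail quantile function of $|X|$, and let $\ell(u)$ be the first lag at which $\a_h\le u$. The answer depends on the single number
\[
\kappa^*=\limsup_{u\downarrow0}\frac{u\,\ell(u)\,Q(u)^2}{K\big(\ell(u)\,Q(u)\big)}\,.
\]
\begin{itemize}
\item If $\kappa^*=0$, the partial sum process is asymptotically a Brownian motion, possibly degenerate, with an explicit variance. Regular variation is not needed. For an iid sequence, $\kappa^*=0$ is just \eqref{eq:levy}.
\item If $0<\kappa^*<\infty$, this conclusion fails in general. It remains true for regularly varying sequences with $\Theta_t\stp0$ as $t\to\infty$.
\item If $\kappa^*=\infty$, it fails even for regularly varying sequences with $\Theta_t=0$ for all $t\neq0$.
\end{itemize}
The counterexamples have exactly the prescribed marginal law and satisfy the prescribed rate. The middle case is the familiar one in time series analysis, since it contains the combination of $\P(|X|>x)\sim c\,x^{-2}$ with geometric mixing.

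The proof combines the Lindeberg method of \cite{rio95} with a truncation at a level that may lie far below $a_n$. When $\kappa^*>0$, the observations near this level are in general too large for the Lindeberg method and too frequent to be discarded in $L^1$. The main step is to show that their centered sum is negligible if extremes at distant lags are nearly independent.

Section~\ref{sec:prelim} contains the central limit theorem (Theorem~\ref{thm:main}), its converse (Theorem~\ref{thm:converse}), and the proof of the former. In Section~\ref{sec:examples} we find out when the limit variance equals $\sum_h\E[\Theta_0\Theta_h]$, and we recover the $m$-dependent theorem of \cite{mm}. We also show that no rate short of $m$-dependence guarantees this formula. We then turn to contracting models, for which mixing can be avoided. Corollary~\ref{cor:sre} covers both classes of recurrence equations in \cite{mm} under much weaker assumptions, and it corrects one limit variance stated there. Their linear and stochastic volatility models need not be strongly mixing, and we do not revisit them. Two auxiliary lemmas and the counterexamples are in the appendices.

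\section{Preliminaries and main results}\label{sec:prelim}
A {\em rate} is a non-increasing sequence $(\a_h)_{h\ge0}$ with $\a_0=1$ and $\a_h\to0$. We say that $(X_t)$ has {\em mixing rate} $(\a_h)$ if
\[
|\P(A\cap B)-\P(A)\P(B)|\le\a_h\,,\qquad A\in\sigma(X_t,t\le0),\ B\in\sigma(X_t,t\ge h),\ h\ge1\,.
\]
For $u\in(0,1)$ define
\[
Q(u)=\inf\{x\ge0:\P(|X|>x)\le u\},\quad \ell(u)=\min\{h:\a_h\le u\},\quad R(u)=\ell(u)Q(u)\,.
\]
These functions are non-increasing and right-continuous, and $\ell\ge1$. The function $R$, and its use for choosing a truncation level, are taken from \cite{rio17}. We set
\begin{equation}\label{eq:kappa}
\kappa(u)=\frac{u\,Q(u)\,R(u)}{K(R(u))}\,,\qquad \kappa^*=\limsup_{u\downarrow0}\kappa(u)\in[0,\infty]\,.
\end{equation}
For large $x$ let
\[
u(x)=\inf\{u:R(u)\le x\}\,,\qquad M(x)=Q(u(x))\,,\qquad q(x)=[x/M(x)]\,.
\]
As $X$ is unbounded, $0<u(x)\to0$ and $M(x)\to\infty$. Write $M_n=M(a_n)$ and $q_n=q(a_n)$. With $\tau_x(y)=(-x)\vee(y\wedge x)$ we define
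\begin{equation}\label{eq:vn}
\gamma_h(x)=\cov\big(\tau_x(X_0),\tau_x(X_h)\big),\quad
v_n(M,q)=n\sum_{|h|<q}\gamma_h(M),\quad v_n=v_n(M_n,q_n).
\end{equation}
Below, $W$ is a standard Brownian motion, processes converge in the Skorokhod space $D[0,1]$, and $c$ stands for positive constants that may change from line to line.

\begin{theorem}\label{thm:main}
Let $(X_t)$ satisfy \eqref{eq:dan} and have mixing rate $(\a_h)$. Assume one of the following conditions.
\begin{enumerate}
\item[\bf 1.] $\kappa^*=0$.
\item[\bf 2.] $\kappa^*<\infty$, the tail $\P(|X|>x)$ is regularly varying with exponent $-2$, and
\begin{equation}\label{eq:ac}
\chi_h:=\limsup_{x\to\infty}\P\big(|X_h|>x\,\big|\,|X_0|>x\big)\to0\,,\qquad h\to\infty\,.
\end{equation}
\end{enumerate}
Then $V_n^2/a_n^2\stp1$ and $\liminf v_n/a_n^2\ge0$. Let $\liminf b_n/a_n>0$ and $\sigma\in[0,\infty)$. Along any subsequence, the relations
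\[
{\rm(a)}\ \ v_n/b_n^2\to\sigma^2\,,\qquad
{\rm(b)}\ \ S_n/b_n\std N(0,\sigma^2)\,,\qquad
{\rm(c)}\ \ S_{[n\,\cdot]}/b_n\std\sigma W
\]
are equivalent, and every limit point in distribution of $(S_n/b_n)$ is centered Gaussian. In particular, $S_{[n\,\cdot]}/\sqrt{v_n}\std W$ whenever $\liminf v_n/a_n^2>0$.
\end{theorem}

\begin{theorem}\label{thm:converse}
Let $F$ be any law satisfying \eqref{eq:dan}, let $(\a_h)$ be any rate, and define $\kappa^*$ by \eqref{eq:kappa}.
\begin{enumerate}
\item[\bf 1.] If $\kappa^*>0$, there is a stationary sequence with marginal law $F$ and mixing rate $(\a_h)$ such that $S_n/a_n$ converges along a subsequence to a non-degenerate, non-Gaussian law. Hence no centering and scaling of $S_n$ has the limit $N(0,1)$.
\item[\bf 2.] If $\kappa^*=\infty$ and $F$ is regularly varying with index $2$, this sequence can be chosen regularly varying with $\Theta_t=0$ for all $t\ne0$.
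\end{enumerate}
\end{theorem}

Theorem~\ref{thm:converse} is proved in Appendix~\ref{app:counter}.

\subsection*{Some comments}
\begin{enumerate}
\item The function $\kappa$ has a simple meaning. The mixing rate permits runs of $\ell(u)$ observations of size $Q(u)$ which occupy a fraction $u$ of the time. One such run adds $R(u)$ to the sum. If $a_n\approx R(u)$, the expected number of runs in a sample of size $n$ is $nu/\ell(u)\approx\kappa(u)$.
\item For a regularly varying sequence, $\chi_h=\E[\Theta_h^2\wedge1]$. Then \eqref{eq:ac} says that $\Theta_h\stp0$. Unlike the usual anti-clustering conditions, it involves only one fixed lag at a time.
\item If (a) holds with $b_n=a_n$, we also obtain the studentized limit $S_{[n\,\cdot]}/V_n\std\sigma W$. The value $\sigma=0$ can occur, for example for the differences of an iid sequence. In that case the theorem says nothing about normalizations of smaller order than $a_n$.
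\item The proof of Theorem~\ref{thm:main} uses $\var(X)=\infty$ only through the unboundedness of $X$. For unbounded $X$ with finite variance, $\kappa^*=0$ reads $u\,\ell(u)Q(u)^2\to0$. This is weaker than the condition $h\int_0^{\a_h}Q^2\to0$ of \cite{mp}, as one sees from $\a_h=2^{-h}$ and $\P(|X|>x)\sim x^{-2}(\log x)^{-3/2}$. Their normalization and their non-degeneracy assumption differ from ours, however.
\end{enumerate}

\subsection*{Proof of Theorem~\ref{thm:main}}
We use two standard facts. First, \eqref{eq:dan} implies $x\,\E[|X|\1(|X|>x)]=o(K(x))$; see \cite{feller}, Section VIII.9. Therefore $\E[\tau_x(X)^2]\sim K(x)$ and, for every $\delta>0$,
\begin{equation}\label{eq:lind}
n\,\P(|X|>\delta a_n)+\frac n{a_n}\,\E\big[|X|\1(|X|>\delta a_n)\big]\to0\,.
\end{equation}
Second, let $Q_U$ denote the tail quantile function of $|U|$. If $U$ is a function of $(X_s)_{s\le t}$ and $U'$ is a function of $(X_s)_{s\ge t+h}$, $h\ge0$, then the inequality of \cite{rio93} gives
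\begin{equation}\label{eq:rio}
|\cov(U,U')|\le4\int_0^{\a_h}Q_U\,Q_{U'}\le4\,\a_h\|U\|_\infty\|U'\|_\infty\,.
\end{equation}
For complex variables we apply it to the real and imaginary parts. For Karamata's theorem and the Potter bounds we refer to \cite{bgt}.

Define
\[
I(x)=\int_0^1Q\,\1(R>x)\,du\,,\qquad \Gamma(M,q)=\int_0^1(\ell\wedge q)^2(Q\wedge M)^3\,du\,.
\]
For large $x$ we have $\{R>x\}=(0,u(x))$ and $q(x)\ge\ell(u(x))\ge1$. Consequently,
\begin{equation}\label{eq:basic}
\begin{gathered}
x/2\le q(x)M(x)\le x\,,\qquad \a_{q(x)}\vee\P(|X|>M(x))\le u(x)\,,\\
M(x)\,u(x)+\E\big[(|X|-M(x))_+\big]=I(x)\,.
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:I}
If $\kappa^*<\infty$, then for every $\lambda>0$,
\[
\limsup_{n\to\infty}\frac{n}{a_n}\,I(\lambda a_n)\le\frac{4\kappa^*}{\lambda}\,,\qquad
\limsup_{n\to\infty}\ \sup_{qM\le\lambda a_n}\frac{n}{a_n^3}\,\Gamma(M,q)\le8\kappa^*\lambda\,.
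\]
\end{lemma}
\begin{proof}
Consider the intervals $B_i=\{2^ix<R\le2^{i+1}x\}$, $i\ge0$. If $u<w$ both lie in $B_i$, then $Q(u)/Q(w)\le R(u)/R(w)\le2$. Hence for $w\in B_i$,
\[
\int_{B_i\cap(0,w)}Q\le2wQ(w)=\frac{2\kappa(w)K(R(w))}{R(w)}\le\frac{2K(2^{i+1}x)}{2^ix}\sup_{u<u(x)}\kappa(u)\,.
\]
Let $w$ increase to the right endpoint of $B_i$ and sum over $i$. By the Potter bounds, $xI(x)\le(4\kappa^*+o(1))K(x)$, which is the first claim. If $qM\le y$, then
\[
\Gamma(M,q)\le\int_0^1(R\wedge y)^2Q\,du=\int_0^y2xI(x)\,dx\le(8\kappa^*+o(1))\,yK(y)\,,\qquad y\to\infty\,.
\]
Taking $y=\lambda a_n$ gives the second claim.
\end{proof}

The next lemma is the central step. We write $T_j(M)=\sum_{t=1}^j(\tau_M(X_t)-\E[\tau_M(X)])$.

\begin{lemma}\label{lem:reduce}
Under the assumptions of Theorem~\ref{thm:main} there are levels $M'=M_n'\le M_n$ and positive integers $q'=q_n'$ such that the following quantities tend to zero:
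\begin{align*}
A_1&=q'M'/a_n\,, & A_4&=a_n^{-1}\,\E\big[\textstyle\max_{j\le n}|S_j-T_j(M')|\big]\,,\\
A_2&=n\,\a_{q'}/q'\,, & A_5&=a_n^{-2}\,|v_n-v_n(M',q')|\,,\\
A_3&=n\,\Gamma(M',q')/a_n^3\,, & A_6&=n\,a_n^{-2}\,\E\big[\tau_{a_n}(X)^2-\tau_{M'}(X)^2\big]\,.
\end{align*}
In particular, $M'\to\infty$, $q'=o(n)$ and $K(M_n)\sim K(a_n)$.
\end{lemma}
\begin{proof}
The last sentence follows from $A_6\to0$, $A_1\to0$, $M'\le M_n\le a_n$ and $a_n=o(n)$. By a diagonal argument it is enough to find, for each integer $L\ge2$, sequences $M',q'$ with $\limsup_nA_i\le c/L$, $i=1,\dots,6$, where $c$ does not depend on $L$.

Abbreviate $M=M_n$ and $q=q_n$. For $M'\le M$ put $g=|\tau_M-\tau_{M'}|$. Then $A_5\le A_{51}+A_{52}$, where
\begin{align*}
A_{51}&:=\frac{|v_n(M,q)-v_n(M',q)|}{a_n^2}\le\frac{2n}{a_n^2}\sum_{|h|<q}\E\Big[g(X_0)\big(|X_h|\wedge M+\E[|X|\wedge M]\big)\Big],\\
A_{52}&:=\frac{|v_n(M',q)-v_n(M',q')|}{a_n^2}\le\frac{8n}{a_n^2}\,(q\vee q')\,M'^2\,\a_{q\wedge q'}\,.
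\end{align*}
The first bound follows from bilinearity and the second from \eqref{eq:rio}. Moreover, for every $\delta>0$,
\[
\tau_{a_n}(x)^2-\tau_{M'}(x)^2\le2\delta a_n(|x|-M')_++a_n^2\1(|x|>\delta a_n)\,.
\]
By \eqref{eq:lind}, $A_6\to0$ therefore follows from
\begin{equation}\label{eq:L1}
n\,\E[(|X|-M')_+]=O(a_n)\,.
\end{equation}
In both cases below we shall have $q'M'\le a_n/L$. This settles $A_1$ and, by Lemma~\ref{lem:I}, also $A_3$.\\[1mm]
{\bf 1.} Let $\kappa^*=0$. Take $M'=M(a_n/L)$ and $q'=q(a_n/L)$. By Lemma~\ref{lem:I}, $\epsilon_n:=nI(a_n/L)/a_n\to0$. By \eqref{eq:basic}, each of $M\a_q$, $M'\a_{q'}$ and $\E[(|X|-M')_+]$ is at most $I(a_n/L)$. Also $q'M'\ge a_n/(2L)$ and $(q\vee q')M'\le a_n$. Hence \eqref{eq:L1} holds and
\[
A_2\le2L\epsilon_n\,,\qquad A_4\le2\epsilon_n\,,\qquad A_{51}\le8\epsilon_n\,,\qquad A_{52}\le8\epsilon_n\,.
\]
{\bf 2.} Now assume condition {\bf 2}. Take $M'=M/L^2$ and $q'=Lq$. By \eqref{eq:basic} and Lemma~\ref{lem:I},
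\begin{equation}\label{eq:O1}
a_n/2\le qM\le a_n\,,\qquad \frac nq\,\big(\a_q+\P(|X|>M)\big)\le\frac{4nI(a_n)}{a_n}\le c\,.
\end{equation}
This gives $A_2\le c/L$ and $A_{52}\le c/L^3$. By Karamata's theorem, $\E[(|X|-\lambda M)_+]\sim\lambda^{-1}M\,\P(|X|>M)$ for fixed $\lambda>0$. Thus
\begin{equation}\label{eq:top}
\limsup_{n\to\infty}\frac n{a_n}\,\E[(|X|-\lambda M)_+]\le c/\lambda\,,
\end{equation}
and \eqref{eq:L1} holds. It remains to treat $A_4$ and $A_{51}$.

We claim that for every $\delta>0$ and every integer $J\ge1$,
\begin{equation}\label{eq:key}
C_n(J,\delta):=\frac n{q^3}\,\E\Big[\Big(\sum_{t=1}^{Jq}\1(|X_t|>\delta M)\Big)^2\Big]\to0\,.
\end{equation}
It suffices to consider subsequences along which $q$ is bounded or $q\to\infty$. If $q$ is bounded, then $M/a_n$ is bounded away from zero, and \eqref{eq:key} follows from \eqref{eq:lind}. If $q\to\infty$, cut the sum into blocks of a fixed length $m$. Minkowski's inequality yields
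\[
C_n(J,\delta)\le\frac n{q^3}\Big\lceil\frac{Jq}m\Big\rceil^2\,2m\sum_{h=0}^{m-1}\P(|X_0|>\delta M,|X_h|>\delta M)\,.
\]
By \eqref{eq:O1} and regular variation, $\limsup_nC_n(J,\delta)\le cJ^2\delta^{-2}\,m^{-1}\sum_{h<m}\chi_h$. Now let $m\to\infty$ and use \eqref{eq:ac}. This proves \eqref{eq:key}.

For $A_4$, write $x-\tau_{M'}(x)=(x-\tau_{LM}(x))+f(x)$ with $f=\tau_{LM}-\tau_{M'}$. By \eqref{eq:top}, the first summand contributes at most $c/L$ to $\limsup A_4$. We have $|f(x)|\le LM\1(|x|>M')$. Lemma~\ref{lem:max} with $p=L^2q=o(n)$ shows that $f$ contributes at most
\[
c\,C_n(L^2,L^{-2})^{1/2}+c\,L\,nM\a_{p}/a_n\,.
\]
If $u<\a_p$, then $\ell(u)>p$ and $u<u(a_n)$, so that $Q(u)\ge M$ and $R(u)>L^2a_n/2$. Hence $M\a_p\le I(L^2a_n/2)$. Lemma~\ref{lem:I} and \eqref{eq:key} now give $\limsup A_4\le c/L$.

For $A_{51}$, fix $\delta<L^{-2}$. We use $g(x)\le M\1(|x|>M')$ and $|X_h|\wedge M\le\delta M+M\1(|X_h|>\delta M)$ to obtain
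\[
A_{51}\le4\Big(\delta+\frac{\E[|X|]}M\Big)\frac nq\,\P(|X|>M')+\frac{2n}{q^2}\sum_{|h|<q}\P(|X_0|>\delta M,|X_h|>\delta M)\,.
\]
Every lag $|h|<q$ occurs at least $q$ times among the pairs of indices in $\{1,\dots,2q\}$. The second term is therefore at most $2C_n(2,\delta)\to0$. The first is at most $c\,\delta L^4+o(1)$ by \eqref{eq:O1}. Letting $\delta\downarrow0$, we get $A_{51}\to0$.
\end{proof}

The following expansion is a variant of the one in \cite{rio95}, stopped at lag $q$. We include the proof because we need this precise form.

\begin{lemma}\label{lem:lindeberg}
Let $M>0$, $q\ge1$, $\theta\in\mathbb R$ and $\varphi_j=\E[\exp(i\theta T_j(M))]$. There is a universal constant $c$ such that for all $j\ge q$,
\[
\Big|\varphi_j-\Big(1-\frac{\theta^2}2\sum_{|h|<q}\gamma_h(M)\Big)\varphi_{j-1}\Big|\le c\,\Big(|\theta|^3\Gamma(M,q)+\big(|\theta|M+\theta^2qM^2\big)\a_q\Big)\,.
\]
\end{lemma}
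\begin{proof}
Put $Y_t=\tau_M(X_t)-\E[\tau_M(X)]$, $\gamma_k=\gamma_k(M)$ and $\beta_k=\int_0^{\a_k}Q_{Y_0}^3$. We have $Q_{Y_0}\le Q\wedge M+\int_0^1(Q\wedge M)$. The mean of a non-increasing function over $(0,1)$ does not exceed its mean over $(0,\a_k)$. Together with the inequalities of H\"older and Minkowski and with \eqref{eq:rio}, this gives $\beta_k\le8\int_0^{\a_k}(Q\wedge M)^3$ and
\begin{equation}\label{eq:beta}
\sum_{k=0}^{q-1}(k+1)\beta_k\le8\,\Gamma(M,q)\,,\qquad |\gamma_k|\,\E[|Y_0|]\le4\beta_k\,.
\end{equation}
Also $Q_{Y_sY_t}(u)\le Q_{Y_0}(u/2)^2$. So by \eqref{eq:rio}, a covariance across a gap of length $k$ is $O(\beta_k)$ if one argument is dominated by some $|Y_r|$ and the other by some $|Y_sY_t|$.

Let $e_t=\exp(i\theta T_t(M))$, with $e_t=1$ for $t\le0$, and let $\Delta_t=e_t-e_{t-1}$. Then $|\Delta_t|\le|\theta Y_t|$. Writing $e_{j-1}=\sum_{k=1}^{q-1}\Delta_{j-k}+e_{j-q}$ and using Taylor's formula, we find
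\begin{align*}
\varphi_j-\varphi_{j-1}&=i\theta\,\E[e_{j-1}Y_j]-\tfrac12\theta^2\,\E[e_{j-1}Y_j^2]+O(|\theta|^3\beta_0)\,,\\
\E[e_{j-1}Y_j]&=\sum_{k=1}^{q-1}\cov(\Delta_{j-k},Y_j)+O(M\a_q)\\
&=\sum_{k=1}^{q-1}\Big(i\theta\,\E[e_{j-k-1}Y_{j-k}Y_j]+O(\theta^2\beta_k)\Big)+O(M\a_q)\,.
\end{align*}
For $0\le k<q$ we telescope once more:
\begin{multline*}
\E[e_{j-k-1}Y_{j-k}Y_j]-\gamma_k\varphi_{j-1}\\
=\sum_{l=1}^{q-1}\cov(\Delta_{j-k-l},Y_{j-k}Y_j)+O(M^2\a_q)+\gamma_k(\varphi_{j-k-1}-\varphi_{j-1})\,.
\end{multline*}
The last term is $O(k|\theta|\beta_k)$ by \eqref{eq:beta}. The $l$th covariance is $O(|\theta|\beta_l)$. It also equals $\cov(\Delta_{j-k-l}Y_{j-k},Y_j)-\gamma_k\E[\Delta_{j-k-l}]$, which is $O(|\theta|\beta_k)$. Hence it is $O(|\theta|\beta_{k\vee l})$. Summation over $k$ and $l$ and \eqref{eq:beta} complete the proof.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
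From now on $M$ and $q$ denote the sequences $M'$ and $q'$ of Lemma~\ref{lem:reduce}, and $T_j=T_j(M)$, $v_n'=v_n(M,q)$. Because $A_4,A_5\to0$, we may replace $S_j$ by $T_j$ and $v_n$ by $v_n'$. Any $q$ consecutive summands of $T_n$ add up to at most $2qM=o(a_n)$ in modulus.\\[1mm]
{\em Characteristic functions.} Take $\theta=z/b_n$ in Lemma~\ref{lem:lindeberg} and put $\rho_n=1-z^2v_n'/(2nb_n^2)$. Since $A_1,A_2,A_3\to0$,
\begin{equation}\label{eq:rec}
\max_{q\le j\le n}|\varphi_j-\rho_n\varphi_{j-1}|=o(1/n)\,,\qquad\max_{j<q}|\varphi_j-1|=o(1)\,.
\end{equation}
First let $b_n=a_n$ and $z=1$, and consider those $n$ for which $v_n'<0$. Then $\rho_n>1$, and \eqref{eq:rec} gives $\rho_n^{-(n-q+1)}\varphi_n\to1$. As $|\varphi_n|\le1$, it follows that $\rho_n^{n-q+1}\to1$, and so $v_n'/a_n^2\to0$ along these $n$. Thus $\liminf v_n/a_n^2\ge0$.

Now assume (a) along a subsequence. Then $\rho_n=1-(z^2\sigma^2/2+o(1))/n$, and iteration of \eqref{eq:rec} shows that
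\begin{equation}\label{eq:marg}
T_{j_n}/b_n\std N(0,\sigma^2t)\qquad\text{whenever } j_n\le n,\ j_n/n\to t\,.
\end{equation}
Increments over finitely many disjoint intervals are asymptotically independent. Indeed, we may delete the first $q$ summands of each, and $\a_q\le A_2\to0$. Hence the finite-dimensional distributions in (c) converge.\\[1mm]
{\em Tightness.} We use the classical Ottaviani argument for mixing sequences; cf.\ \cite{oy}. Fix $\eta>0$ and $\delta\in(0,1)$. Let $r=[\delta n]$ and $p_n=\max_{j\le r}\P(|T_j|>\eta b_n)$. By \eqref{eq:marg}, $\limsup p_n\le\pi_\delta:=\P(\sigma|W_\delta|\ge\eta)$. For $iq\le r$ let $E_i$ be the event that $i$ is the first index with $|T_{iq}|>3\eta b_n$, and let $E=\bigcup_iE_i$. For large $n$ we have $2qM\le\eta b_n$. Then $\{\max_{j\le r}|T_j|>4\eta b_n\}\subset E$. On $E_i\cap\{|T_r|\le\eta b_n\}$ we have $(i+1)q<r$ and $|T_r-T_{(i+1)q}|>\eta b_n$. Therefore
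\[
\P(E)\le p_n+\sum_i\big(\P(E_i)\,p_n+\a_q\big)\le2p_n+A_2\,.
\]
Since $\pi_\delta=o(\delta)$, we get $\lim_{\delta\downarrow0}\limsup_n\delta^{-1}\P(\max_{j\le\delta n}|T_j|>4\eta b_n)=0$. By stationarity this implies tightness; see \cite{billingsley}. So (a) implies (c), and (c) clearly implies (b).\\[1mm]
{\em Limit points.} Suppose that $S_n/b_n$ converges in distribution along a subsequence. If $v_n/b_n^2\to\infty$ along a further subsequence, then $S_n/\sqrt{v_n}\std N(0,1)$ along it, by what we have just proved. This contradicts the tightness of $S_n/b_n$. Hence $v_n/b_n^2$ is bounded, and each of its limit points $s^2\ge0$ identifies the limit law as $N(0,s^2)$. Thus the limit is centered Gaussian, and (b) implies (a).\\[1mm]
{\em The sum of squares.} By \eqref{eq:rio}, the variance of $\sum_{t=1}^q\tau_M(X_t)^2$ is at most $8qM\,\Gamma(M,q)$. Lemma~\ref{lem:max} with $f=\tau_M^2$ and $p=q$ gives
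\[
a_n^{-2}\,\E\Big|\sum_{t=1}^n\big(\tau_M(X_t)^2-\E[\tau_M(X)^2]\big)\Big|\le c\,\big((A_1A_3)^{1/2}+A_1^2(1+A_2)\big)\to0\,.
\]
Since $A_6\to0$, we obtain $a_n^{-2}\sum_{t\le n}\tau_{a_n}(X_t)^2\stp1$. By \eqref{eq:lind} the truncation can be removed.
\end{proof}

\section{Examples}\label{sec:examples}
Theorem~\ref{thm:main} reduces the central limit theorem to the evaluation of $v_n$, which involves only bivariate distributions. We first carry this out for regularly varying sequences, and then consider models that need not be mixing.

\subsection{Regularly varying sequences and the $m$-dependent case}
\begin{proposition}\label{prop:theta}
Let $(X_t)$ satisfy \eqref{eq:dan} and be regularly varying with index $2$. Assume $\kappa^*<\infty$ and $\Theta_h\stp0$. The following are equivalent.
\begin{enumerate}
\item[(i)] The series $\sigma^2=1+2\sum_{h\ge1}\E[\Theta_0\Theta_h]$ converges and $S_{[n\,\cdot]}/a_n\std\sigma W$.
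\item[(ii)] $\displaystyle\lim_{m\to\infty}\limsup_{n\to\infty}\frac1{K(a_n)}\Big|\sum_{m<h<q_n}\gamma_h(M_n)\Big|=0$.
\end{enumerate}
\end{proposition}
\begin{proof}
Lemmas~\ref{lem:reduce} and \ref{lem:cov} give $n\gamma_h(M_n)/a_n^2\to\E[\Theta_0\Theta_h]$ for each $h$. If $\a_h>0$, then $h<\ell(u(a_n))\le q_n$ for large $n$. If $\a_h=0$, then $\gamma_h\equiv0$. Hence for fixed $m$,
\[
\frac{v_n}{a_n^2}-\frac{2n}{a_n^2}\sum_{m<h<q_n}\gamma_h(M_n)\to s_m:=1+2\sum_{h=1}^m\E[\Theta_0\Theta_h]\,.
\]
So (ii) says that $\lim_m\limsup_n|v_n/a_n^2-s_m|=0$. This holds if and only if $(s_m)$ and $(v_n/a_n^2)$ have the same finite limit. Now apply Theorem~\ref{thm:main}.
\end{proof}

\begin{example}
Let $(X_t)$ be $m$-dependent. We may take $\a_h=0$ for $h>m$, so that $\ell\le m+1$. Since $u\le\P(|X|\ge Q(u))$, condition \eqref{eq:levy} gives $\kappa^*=0$. Thus Theorem~\ref{thm:main} holds under \eqref{eq:dan} alone. If the sequence is also regularly varying, then (ii) is trivial. We recover Proposition~3.2 of \cite{mm} in functional and studentized form, with the variance written as $\sum_{|h|\le m}\E[\Theta_0\Theta_h]$.
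\end{example}

\subsection{Pareto-type tails}
\begin{corollary}\label{cor:pareto}
Let $F$ be a centered regularly varying law with $\P(|X|>x)\sim c\,x^{-2}(\log x)^\beta$ for some $\beta>-1$, and let $(\a_h)$ be a rate. Consider the stationary sequences with marginal law $F$ and mixing rate $(\a_h)$.
\begin{enumerate}
\item[\bf 1.] The conclusions of Theorem~\ref{thm:main} hold for all of them if and only if $\a_h^{1/h}\to0$.
\item[\bf 2.] They hold for all those which are regularly varying with $\Theta_h\stp0$ if and only if $\limsup_h\a_h^{1/h}<1$.
\end{enumerate}
\end{corollary}
\begin{proof}
Put $t=\log(1/u)$ and $s=\ell(u)/t$. We have $K(x)\asymp(\log x)^{\beta+1}$, $uQ(u)^2\asymp t^\beta$ and $\log Q(u)\asymp t$. Hence $\kappa(u)\asymp s\,(1+t^{-1}\log\ell(u))^{-\beta-1}$. For small $u$ the bracket lies between $1$ and $2+\log^+s$. So $\kappa^*=0$ if and only if $\ell(u)=o(\log(1/u))$, and $\kappa^*<\infty$ if and only if $\ell(u)=O(\log(1/u))$. These are the two conditions on $(\a_h)$, and Theorems~\ref{thm:main} and \ref{thm:converse} apply.
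\end{proof}

For $\beta=0$ and $\a_h=\rho^h$ we have $a_n\asymp\sqrt{n\log n}$, $M_n\asymp\sqrt{n/\log n}$ and $q_n\asymp\log n$. In this geometric setting the law of large numbers for $V_n^2$ is already known; see \cite{szewczak} and \cite{js21}.

\subsection{The spectral tail process need not determine the variance}
Condition (ii) of Proposition~\ref{prop:theta} does not follow from any rate with $\a_h>0$ for all $h$. This is why Theorem~\ref{thm:main} is stated in terms of $v_n$.

\begin{example}
Given such a rate, choose increasing levels $x_k\ge2^k$ with $\sum_{k\ge h}k\,x_k^{-2}\le\a_h$ for all $h\ge1$. Let $(Z_t)$ be iid symmetric with $\P(|Z|>x)=x^{-2}$, $x\ge1$. For $b\in\mathbb R$ put
\[
Z_t^{(k)}=Z_t\1(x_k\le|Z_t|<x_{k+1})\,,\qquad Y_t=\sum_{k\ge1}Z_{t-k}^{(k)}\,,\qquad X_t=Z_t+b\,Y_t\,.
\]
Thus each large value is repeated after a delay that grows with its size. Setting $Z_s=0$ for all $s\le0$ makes $(X_t)_{t\ge h}$ independent of $(X_t)_{t\le0}$, and changes it with probability at most $\sum_{k\ge h}kx_k^{-2}$. Hence $(X_t)$ has mixing rate $(\a_h)$.

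Let $Y_t^*$ be the term of $Y_t$ of largest modulus. By independence, $\P(|Y_t^*|>x)\sim x^{-2}$ and
\[
\|Y_t-Y_t^*\|_2\le\sum_k\|Z_0^{(k)}\|_2\,/x_{k+1}\le\sum_k(2\log x_{k+1})^{1/2}/x_{k+1}<\infty\,.
\]
So the tail of $Y_t-Y_t^*$ is $o(x^{-2})$. Fix $h\ge1$ and $x\ge x_{h+1}$. Any two of $|Z_0|,|Z_h|,|Y_0^*|,|Y_h^*|$ exceed $x$ simultaneously with probability at most $x^{-4}$, because the underlying events for the individual terms are pairwise independent or disjoint. It follows that $\P(|X|>x)\sim(1+b^2)x^{-2}$, and that $(X_t)$ is regularly varying with $\Theta_t=0$ for $t\neq0$.

On the other hand, the $L^1$-norm of $\sum_{t\le n}(Y_t-Z_t\1(|Z_t|\ge x_1))$ is at most $4\sum_kk/x_k<\infty$. Hence $S_n=(1+b)\sum_{t\le n}Z_t+O_\P(\sqrt n)$, and
\[
S_n/a_n\std N\big(0,(1+b)^2/(1+b^2)\big)\,.
\]
The variance takes every value in $[0,2]$, although $\sum_h\E[\Theta_0\Theta_h]=1$ for all $b$.
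\end{example}

\subsection{Contracting models}
Suppose that there are variables $H_t\ge|X_t|$ such that $(X_t,H_t)$ is stationary and $\P(H_0>cx)\le c\,\P(|X|>x)$ for some $c$ and all large $x$. Let $\F_t=\sigma((X_s,H_s),s\le t)$. In place of mixing, assume that there is a summable sequence $(\omega_k)$ such that
\begin{equation}\label{eq:proj}
\big|\E[g(X_k,X_{k+h})\mid\F_0]-\E[g(X_0,X_h)]\big|\le\omega_kH_0\,,\qquad k\ge1,\ h\ge0\,,
\end{equation}
whenever $|g(x,y)-g(x',y')|\le|x-x'|+|y-y'|$.

\begin{proposition}\label{prop:proj}
Assume \eqref{eq:dan} and the preceding conditions. Assume also that the limits $r_h=\lim_{x\to\infty}\gamma_h(x)/K(x)$ exist. Then $\sum_h|r_h|<\infty$, $V_n^2/a_n^2\stp1$, and $S_{[n\,\cdot]}/a_n\std\sigma W$ with $\sigma^2=1+2\sum_{h\ge1}r_h$.
\end{proposition}

For regularly varying sequences the limits exist and $r_h=\E[\Theta_0\Theta_h]$; see Lemma~\ref{lem:cov}.

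\begin{proof}
By the tail bound, \eqref{eq:lind} holds for $H_0$ and $\E[H_0^2\wedge x^2]=O(K(x))$. Splitting $H_t$ at $\delta a_n$, we obtain
\begin{equation}\label{eq:H}
\E\Big[\max_{0\le t\le n}H_t\Big]=o(a_n)\,,\qquad\E\Big[\Big(\sum_{t=0}^{2n}H_t^2\Big)^{1/2}\Big]=O(a_n)\,.
\end{equation}
{\em Sample covariances.} Fix $h\ge0$ and put $G_t=\tau_{a_n}(X_t)\tau_{a_n}(X_{t+h})$. For $k>h$, \eqref{eq:proj} gives $|\cov(G_0,G_k)|\le\omega_{k-h}\,a_n\E[|G_0|H_h]$. For $0\le k\le h$ we use $|\cov(G_0,G_k)|\le\E[G_0^2]\le a_n\E[|G_0|H_h]$. For every $\delta>0$,
\[
\E[|G_0|H_h]\le\delta a_n\E[\tau_{a_n}(X)^2]+a_n^2\,\E[H_0\1(H_0>\delta a_n)]=(\delta+o(1))\,a_n^3/n\,.
\]
Therefore $\var(\sum_{t\le n}G_t)=o(a_n^4)$, and with \eqref{eq:lind} we get
\begin{equation}\label{eq:acf}
a_n^{-2}\sum_{t=1}^nX_tX_{t+h}\stp r_h\,,\qquad h\ge0\,,\quad r_0=1\,.
\end{equation}
{\em Martingale transforms.} Let $(\xi_t)$ be adapted with $|\xi_t|\le cH_t$, and let $(d_t)$ be martingale differences with $|d_t|\le c(H_t+H_{t-1})$. Then for fixed $j\ge1$,
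\begin{equation}\label{eq:transform}
a_n^{-2}\sum_{t=1}^n\xi_td_{t+j}\stp0\,.
\end{equation}
Indeed, by \eqref{eq:H} we may replace $\xi_t$ by $\tau_{\delta a_n}(\xi_t)$ with probability tending to one. The $L^1$-norm of a martingale is at most a constant times that of its square function; see \cite{davis}. By \eqref{eq:H}, the modified expression thus has $L^1$-norm at most $c\,\delta$, and $\delta$ is arbitrary.\\[1mm]
{\em Martingale approximation.} Following \cite{gordin}, put $Z_t=\sum_{k\ge1}\E[X_{t+k}\mid\F_t]$ and $D_t=X_t+Z_t-Z_{t-1}$. By \eqref{eq:proj}, $|Z_t|\le cH_t$. The $D_t$ are martingale differences, $S_j=\sum_{t\le j}D_t+Z_0-Z_j$, and
\[
D_t^2=X_t^2+2X_tZ_t+(Z_t^2-Z_{t-1}^2)-2Z_{t-1}D_t\,.
\]
Summed over $t\le n$, the last two terms are $o_\P(a_n^2)$, by telescoping and by \eqref{eq:transform}. Next,
\[
X_{t+k}-\E[X_{t+k}\mid\F_t]=\sum_{j=1}^k\big(\E[X_{t+k}\mid\F_{t+j}]-\E[X_{t+k}\mid\F_{t+j-1}]\big)\,.
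\]
So \eqref{eq:acf} and \eqref{eq:transform} show that $a_n^{-2}\sum_{t\le n}X_t\E[X_{t+k}\mid\F_t]\stp r_k$. The modulus of this expression is at most $\omega_k\,a_n^{-2}\sum_{t\le n}H_t^2$, and the factor after $\omega_k$ is tight. Hence $|r_k|\le c\,\omega_k$, and we may sum over $k$ to obtain $a_n^{-2}\sum_{t\le n}D_t^2\stp\sigma^2$.

Since $a_{[ns]}^2/a_n^2\to s$, the quadratic variation of $a_n^{-1}\sum_{t\le ns}D_t$ tends to $\sigma^2s$ in probability. Its largest jump tends to zero in $L^1$ by \eqref{eq:H}. These two properties imply convergence to $\sigma W$; see \cite{ek}, Theorem~7.1.4. Finally, $\max_{j\le n}|Z_0-Z_j|=o_\P(a_n)$ by \eqref{eq:H}.
\end{proof}

\subsection{Affine stochastic recurrence equations}
Let $(A_t,B_t)$ be iid copies of an $\mathbb R^2$-valued vector $(A,B)$ with $\E[|A|]<1$ and $\E[|B|]<\infty$. Let $(X_t)$ be the causal stationary solution of
\[
X_t=A_tX_{t-1}+B_t\,,\qquad t\in\mathbb Z\,.
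\]
It has mean $\mu=\E[B]/(1-\E[A])$, which need not vanish here.

\begin{corollary}\label{cor:sre}
If $\var(X)=\infty$ and $K$ is slowly varying, then $V_n^2/a_n^2\stp1$ and
\[
\frac{S_{[n\,\cdot]}-[n\,\cdot]\,\mu}{a_n}\std\sigma W\,,\qquad\sigma^2=\frac{1+\E[A]}{1-\E[A]}\,.
\]
Both assumptions hold if $\E[A^2]=1$, $\E[B^2]<\infty$ and $X$ is not constant.
\end{corollary}
\begin{proof}
The sequence $(X_t-\mu)$ solves the equation with $B$ replaced by $B+(A-1)\mu$. Its truncated second moment is asymptotic to $K$ under the assumptions of the first statement. So we may suppose that $\mu=\E[B]=0$.

Start a second solution $(X_t')_{t\ge0}$ from an independent copy of $X_0$, with the same coefficients. Then $|X_k-X_k'|=|A_1\cdots A_k|\,|X_0-X_0'|$. This gives \eqref{eq:proj} with $H_t=|X_t|+\E[|X|]$ and $\omega_k=2(\E[|A|])^k$. Since $\E[X_h\mid X_0]=(\E[A])^hX_0$ and $x\,\E[(|X|-x)_+]=o(K(x))$, we have
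\[
\gamma_h(x)=\E[\tau_x(X_0)X_h]+o(K(x))=\big((\E[A])^h+o(1)\big)K(x)\,.
\]
Proposition~\ref{prop:proj} now proves the first statement.

Let $\E[A^2]=1$ and $\E[B^2]<\infty$. If $\E[X^2]$ were finite, then $\E[X^2]=\E[X^2]+\E[B^2]$, so $B=0$ and $X=0$. Hence $K(x)\to\infty$. Put $\phi(y)=(1+y^2)^{1/2}$ and $\psi(y)=\phi(y)-\E[\phi(Ay)]$. By Jensen's inequality $\psi\ge0$, and $\psi(y)\sim(1-\E[|A|])|y|$ as $|y|\to\infty$. Stationarity and the bounds $|\phi'(y)|\le|y|$, $\phi''\le1$ yield
\[
\E[\psi(X/x)]=\E\Big[\phi\Big(\frac{A_1X_0+B_1}x\Big)-\phi\Big(\frac{A_1X_0}x\Big)\Big]\le\frac{\E[|AB|]\,\E[|X|]+\E[B^2]}{x^2}\,.
\]
Thus $x^2\P(|X|>x)$ is bounded, and \eqref{eq:levy} holds.
\end{proof}

\begin{remark}
Corollary~\ref{cor:sre} covers the Kesten--Goldie and the Grincevi\v cius--Grey cases of \cite{mm}, Sections 3.4 and 3.5. It needs no mixing, no moments of order above $2$, no sign conditions, no independence of $A$ and $B$, and no non-arithmeticity. In the Kesten--Goldie case a Gaussian limit without mixing is known from \cite{gl}, \cite{bdg} and \cite{mirek}. These papers assume $\E[A^2\log^+|A|]<\infty$, which we do not. For non-negative $A,B$, slow variation of $K$ and the law of large numbers for $V_n^2$ were obtained by \cite{js21} under a regular variation assumption on the truncated version of this moment.
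\end{remark}

\begin{remark}
In the arXiv version of \cite{mm}, the variance in Proposition~3.9 contains the additional factor $(2\,\E[A^2\log A])^{-1}$. Corollary~\ref{cor:sre} shows that this factor has to be removed. If $\P(|X|>x)\sim c_\infty x^{-2}$, the limit variance of $(S_n-n\mu)/\sqrt{n\log n}$ is $c_\infty(1+\E[A])/(1-\E[A])$.
\end{remark}

\appendix
\section{Two auxiliary lemmas}
\begin{lemma}\label{lem:max}
Let $(X_t)$ have mixing rate $(\a_h)$, let $f$ be bounded, and put $G_j=\sum_{t=1}^j(f(X_t)-\E[f(X)])$. For $1\le p\le n$ and a universal constant $c$, the quantity $\E[\max_{j\le n}|G_j|]$ is bounded by each of
\[
c\Big(\sqrt{\tfrac np}\,\|G_p\|_2+(p+n\a_p)\|f\|_\infty\Big)\,,\qquad
c\Big(\sqrt{\tfrac np}\,\Big\|\sum_{t=1}^p|f(X_t)|\Big\|_2+n\a_p\|f\|_\infty\Big)\,.
\]
\end{lemma}
\begin{proof}
Let $k=\lceil n/p\rceil\le2n/p$, $U_i=G_{ip}-G_{(i-1)p}$ and $U_i'=\E[U_i\mid X_t,\,t\le(i-2)p]$. By \eqref{eq:rio}, $\E[|U_i'|]=\cov({\rm sign}(U_i'),U_i)\le8p\|f\|_\infty\a_p$. The variables $U_i-U_i'$ are martingale differences along the even indices and along the odd indices. Doob's inequality gives
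\[
\E\Big[\max_{i\le k}|G_{ip}|\Big]\le4\sqrt k\,\|G_p\|_2+8kp\|f\|_\infty\a_p\,.
\]
The largest fluctuation inside one of the $k$ blocks is at most $2p\|f\|_\infty$, and its mean is at most $\sqrt k\,\|\max_{j\le p}|G_j|\|_2$. Finally, $\|G_p\|_2\le\|\max_{j\le p}|G_j|\|_2\le2\|\sum_{t\le p}|f(X_t)|\|_2$.
\end{proof}

\begin{lemma}\label{lem:cov}
If $(X_t)$ satisfies \eqref{eq:dan} and is regularly varying with index $2$, then $\gamma_h(x)/K(x)\to\E[\Theta_0\Theta_h]$ as $x\to\infty$, for every $h$.
\end{lemma}
\begin{proof}
Fix $L>0$. Let $\zeta=\tau_L(X_h/X_0)$, with $\zeta=0$ if $X_0=0$. Since $|\Theta_0|=1$, we have $\E[\zeta^i\mid|X_0|>y]\to\E[\tau_L(\Theta_0\Theta_h)^i]$ for $i=1,2$. Also $\int_0^x2y\,\P(|X|>y)\,dy\sim K(x)\to\infty$. Therefore
\[
\frac{\E[\tau_x(X_0)^2\zeta^i]}{K(x)}=\frac1{K(x)}\int_0^x2y\,\E[\zeta^i\1(|X_0|>y)]\,dy\to\E[\tau_L(\Theta_0\Theta_h)^i]\,.
\]
By \eqref{eq:levy}, the event $\{|X_0|\vee|X_h|>x\}$ contributes $o(K(x))$ to these expectations and to $\E[\tau_x(X_0)\tau_x(X_h)]$. On its complement we use
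\[
X_0^2\zeta^2\le X_h^2\,,\qquad|X_0X_h-X_0^2\zeta|\le|X_0X_h|\1(|X_h|>L|X_0|)\le X_h^2/L\,.
\]
The first inequality, for all $L$, gives $\E[\Theta_h^2]\le1$. The second shows that every limit point of $\gamma_h(x)/K(x)$ is within $1/L$ of $\E[\tau_L(\Theta_0\Theta_h)]$. Let $L\to\infty$.
\end{proof}

\section{Sequences with a given marginal law and mixing rate which violate the central limit theorem}\label{app:counter}
We prove Theorem~\ref{thm:converse} by planting the runs described in comment (1) at a sparse set of levels. The superposition of independent layers on widely separated scales is a classical device for such examples; see \cite{herrndorf} and \cite{bradley97}.\\[1mm]
{\em The levels.} Choose $u_j\downarrow0$ with $\kappa(u_j)\to\kappa^*>0$. Put $h_j=Q(u_j)\to\infty$ and $\ell_j=\ell(u_j)$. We have $u_j\le\P(|X|\ge h_j)$, so \eqref{eq:levy} gives $\kappa(u_j)=o(\ell_j)$. Hence $\ell_j\to\infty$. Passing to a subsequence and changing the sign of $X$ if necessary, we may assume that $\P(X\ge h_j)\ge u_j/2$.

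Let $G(w)=\inf\{x:\P(X>x)\le w\}$. Then $G(U)$ has law $F$ for $U$ uniform on $(0,1)$. Moreover $G(u_j/4)\ge h_j$, and $wG(w)\to0$ as $w\downarrow0$. Let $w_j$ maximize $wG(w)$ over $\{2^{-i}u_j:i\ge2\}$, and put $g_j=G(w_j)$. Then
\[
g_j\ge h_j\,,\qquad w_jg_j\ge u_jh_j/4\,,\qquad G(w_j/2)\le2g_j\,.
\]
Let $F_j$ be the law of $G(U)$ given $w_j/2<U<w_j$. It is concentrated on $[g_j,2g_j]$, and we denote its mean by $\mu_j$. Put $n_j=[(\ell_j\mu_j)^2/K(\ell_j\mu_j)]$, so that $a_{n_j}\sim\ell_j\mu_j$. By the Potter bounds, for large $j$,
\[
\frac{n_jw_j}{\ell_j}\sim w_j\mu_j\,\frac{\ell_j\mu_j}{K(\ell_j\mu_j)}\ge\frac{u_jh_j}8\,\frac{\ell_jh_j}{K(\ell_jh_j)}=\frac{\kappa(u_j)}8\,.
\]
We can therefore fix $\lambda>0$ such that $p_j=\lambda/n_j$ satisfies
\begin{equation}\label{eq:pj}
\ell_jp_j\le w_j/2\ \text{ for large } j\,,\qquad\ell_jp_j=o(w_j)\ \text{ if }\kappa^*=\infty\,.
\end{equation}
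Since $w_jg_j\to0$ and $K(x)\to\infty$, we can thin out the indices so that the first part of \eqref{eq:pj} holds for all $j\ge1$, the sequences $\ell_j$ and $g_j\ge1$ increase, and
\begin{equation}\label{eq:sparse}
w_{j+1}\le w_j/2\,,\qquad n_j\sum_{i>j}w_ig_i\to0\,,\qquad\ell_{j-1}g_{j-1}^2=o(K(a_{n_j}))\,.
\end{equation}
{\em The sequence.} Let $\eta_{j,s}$, $j\ge1$, $s\in\mathbb Z$, be independent Bernoulli variables with means $p_j$. If $\eta_{j,s}=1$, we call $\{s,\dots,s+\ell_j-1\}$ a run of level $j$. Let $J_t$ be the highest level of a run containing $t$, with $J_t=0$ if there is none. It is finite by the Borel--Cantelli lemma. The probabilities $\pi_j=\P(J_t=j)$ satisfy $\pi_j\le\ell_jp_j\le w_j/2$ for $j\ge1$, and $\pi_0\ge1-w_1\ge1/2$. The intervals $(w_j/2,w_j)$ are disjoint, so $\sum_{j\ge1}(w_j/2)F_j\le F$ as measures. Hence
\[
F_0=\pi_0^{-1}\Big(F-\sum_{j\ge1}\pi_jF_j\Big)
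\]
is a probability law with $F_0\le2F$. Take independent variables $Z_{j,t}$ with laws $F_j$, $j\ge0$, independent of $(\eta_{j,s})$, and set $X_t=Z_{J_t,t}$. This sequence is stationary with marginal law $F$.\\[1mm]
{\em The mixing rate.} Let $h\ge1$. Deleting all runs that start at a time $s\le0$ makes $(X_t)_{t\ge h}$ independent of the original $(X_t)_{t\le0}$. Let $i$ be the first index with $\ell_i>h$. The deletion changes $(X_t)_{t\ge h}$ with probability at most
\[
\sum_{j\ge i}\ell_jp_j\le w_i\le u_i<\a_h\,,
\]
where the last inequality holds because $h<\ell(u_i)$. Thus $(X_t)$ has mixing rate $(\a_h)$.\\[1mm]
{\em A Poisson component.} Let $n=n_j$. Define $J_t'$, $X_t'=Z_{J_t',t}$ and $S_n'$ using only the runs of levels below $j$. The law of $X_t'$ is dominated by $F_0+F\le3F$. The variable $\Pi_j=\sum_{s=1}^n\eta_{j,s}$ is independent of $S_n'$ and converges in distribution to a Poisson variable $\Pi$ with mean $\lambda$.

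Let $C$ be the set of those $t\in\{1,\dots,n\}$ that lie in a run of level $j$. By \eqref{eq:sparse}, with probability tending to one no run of higher level meets $\{1,\dots,n\}$. Since $\ell_jp_j\to0$, with probability tending to one the runs of level $j$ that meet this set are disjoint and contained in it. On these events $|C|=\ell_j\Pi_j$ and
\[
S_n-S_n'=\ell_j\mu_j\Pi_j+\sum_{t\in C}(Z_{j,t}-\mu_j)-\sum_{t\in C}X_t'\,.
\]
The set $C$ is independent of the summands, and $\E[|C|]\le\lambda\ell_j$. So the first sum has second moment at most $\lambda\ell_jg_j^2=o(a_n^2)$, and the second has $L^1$-norm at most $3\lambda\ell_j\E[|X|]=o(a_n)$. We conclude that
\begin{equation}\label{eq:poisson}
S_n/a_n=S_n'/a_n+\Pi_j+o_\P(1)\,.
\end{equation}

We check that $S_n'/a_n$ is tight. We have $X_0=X_0'$ unless $J_0\ge j$, and this event is independent of $X_0'$. By \eqref{eq:sparse},
\[
|\E[S_n']|\le n\,\E[|X_0-X_0'|]\le n\sum_{i\ge j}\ell_ip_i\big(2g_i+3\E[|X|]\big)=O(a_n)\,.
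\]
Let $\mu_0$ be the mean of $F_0$, and write $X_t'=\1(J_t'=0)(Z_{0,t}-\mu_0)+\xi_t$. The $\xi_t$ are $\ell_{j-1}$-dependent and bounded by $2g_{j-1}+|\mu_0|$. Hence $\var(\sum_{t\le n}\xi_t)\le c\,n\ell_{j-1}g_{j-1}^2=o(a_n^2)$. Given $(J_t')$, the other terms form a sum of at most $n$ centered iid variables. Truncation of $Z_{0,t}$ at $a_n$ and $F_0\le2F$ bound its $L^1$-norm by
\[
(2nK(a_n))^{1/2}+4n\,\E[|X|\1(|X|>a_n)]=O(a_n)\,.
\]
This proves tightness.

By \eqref{eq:poisson}, $S_n/a_n\std\xi+\Pi$ along a subsequence, where $\xi$ is independent of $\Pi$. The limit is non-degenerate. It is not Gaussian, because by Cram\'er's theorem (\cite{feller}, Section XV.8) independent components of a Gaussian variable are Gaussian. The convergence of types theorem then excludes the limit $N(0,1)$ for any other centering and scaling. This proves part {\bf 1}.\\[1mm]
{\em Regular variation.} If $\kappa^*=\infty$, then by \eqref{eq:pj},
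\[
\P(|X_0|>x,J_0\ge1)\le\P(X>x)\sup_{j:\,2g_j>x}\frac{2\pi_j}{w_j}=o(\P(|X|>x))\,.
\]
Consequently, for $h\ne0$,
\[
\P(|X_0|>x,|X_h|>x)\le2\,\P(|X_0|>x,J_0\ge1)+4\,\P(|X|>x)^2=o(\P(|X|>x))\,.
\]
If $F$ is regularly varying, this means that $(X_t)$ is regularly varying with $\Theta_t=0$ for $t\neq0$. Part {\bf 2} follows.\qed

\end{document}
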